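# The exceptional set in the Aronszajn–Donoghue theorem: exact structure and a non-crossing rule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_\alpha=A+B\alpha B^*$ be a family of cyclic rank $d$ perturbations and $\nu$ a singular measure. Liaw, Treil and Volberg proved that the set $E$ of $\alpha$ for which the spectral measure of $A_\alpha$ is not singular with respect to $\nu$ has Hausdorff dimension at most $d^2-1$. We determine exactly which sets $E$ occur. In particular, $E$ is always a countable union of real algebraic sets. For trace class perturbations, we replace the dimension bound of Liaw, Saksman and Treil by a covering with countably many Lipschitz hypersurfaces. We also prove the von Neumann–Wigner non-crossing rule for the whole singular spectrum: singular multiplicity at least $k$ occurs only in codimension $k^2-1$.

## 1. Introduction

### 1.1. Setting

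Hilbert spaces are separable, and inner products are linear in the first variable. Measures are finite positive Borel measures. "Singular" refers to Lebesgue measure, and "countable" includes finite and empty.

Let $A$ be a self-adjoint operator in $\mathcal H$, possibly unbounded. Put $\mathcal H_+=\operatorname{dom}|A|^{1/2}$ and let $\mathcal H_-$ be its dual. Then $\mathcal H_+\subset\mathcal H\subset\mathcal H_-$, and $A:\mathcal H_+\to\mathcal H_-$ is bounded.

Let $B:\mathcal K\to\mathcal H_-$ be a Hilbert–Schmidt operator with *cyclic range*: the vectors $(A-z)^{-1}Bc$, with $z\notin\mathbb R$ and $c\in\mathcal K$, span a dense subspace of $\mathcal H$. Let $\mathbf H(\mathcal K)$ be the real Banach space of bounded self-adjoint operators on $\mathcal K$. The *finite rank case* is $\mathcal K=\mathbb C^d$, where we write $\mathbf H(d)$. It contains the setting of [LTV], including form bounded perturbations.

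For $\alpha\in\mathbf H(\mathcal K)$ and $z\notin\mathbb R$, the map $A+B\alpha B^*-z:\mathcal H_+\to\mathcal H_-$ is a compact perturbation of an isomorphism. The imaginary part of its quadratic form shows that it is injective, so it is an isomorphism. Hence
$$A_\alpha=A+B\alpha B^*,\qquad \operatorname{dom}A_\alpha=\{f\in\mathcal H_+:(A+B\alpha B^*)f\in\mathcal H\},$$
is self-adjoint.

Given a measure $\nu$ on $\mathbb R$, the vectors whose spectral measures for $A_\alpha$ are absolutely continuous with respect to $\nu$ form a reducing subspace. On it, $A_\alpha$ is multiplication by $x$ in a direct integral $\int^\oplus\mathcal H_\alpha(x)\,d\nu(x)$, with zero fibres allowed. Put
$$m_\alpha^\nu(x)=\dim\mathcal H_\alpha(x),\qquad E_k(\nu)=\{\alpha:\nu\{m_\alpha^\nu\ge k\}>0\},\qquad D_k=\bigcup_{\nu\text{ singular}}E_k(\nu).$$
Thus $E_1(\nu)$ is the exceptional set of [LTV]: the set of $\alpha$ for which $\nu$ and the scalar spectral measure of $A_\alpha$ are not mutually singular. The set $D_k$ consists of those $\alpha$ for which the singular part of $A_\alpha$ has spectral multiplicity at least $k$.

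### 1.2. Previous results

For $d=1$, the singular parts of distinct $A_\alpha$ are mutually singular (Aronszajn [Ar], Donoghue [Do]). For higher rank and a singular measure $\nu$, the best results I know are these.

* Liaw and Treil [LT] proved that, in finite rank, $E_1(\nu)$ meets each line with positive definite direction in a countable set.
* Liaw, Treil and Volberg [LTV] proved $\dim E_1(\nu)\le d^2-1$. They left open whether $E_1(\nu)$ is Borel.
* Liaw, Saksman and Treil [LST, Theorems 1.2 and 1.6] extended both results to the trace class. Their dimension theorem concerns $A+\sum_{j=1}^n t_jK_j$ with trace class $K_j$. If $\sum\tau_jK_j$ is nonnegative with cyclic range for a set of directions $\tau$ of positive measure, then the exceptional set has dimension at most $n-1$. They ask whether positivity can be dropped in their one-parameter theorems.

For Hermitian matrices, a $k$-fold eigenvalue has codimension $k^2-1$ (von Neumann and Wigner [NW]). Jakšić and Last [JL] proved that the singular spectrum of Anderson-type Hamiltonians is almost surely simple. Their theorem needs no trace class assumption, but gives no codimension. Simonov and Woracek [SW] computed singular multiplicities on star graphs and asked for a corresponding theory for general finite rank perturbations.

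### 1.3. New results

On $\mathcal K\oplus\mathcal K$ define $J(u,v)=(v,-u)$ and
$$\omega(w,w')=\langle Jw,w'\rangle=\langle v,u'\rangle-\langle u,v'\rangle,\qquad w=(u,v),\quad w'=(u',v').$$
A complex subspace is *isotropic* if $\omega$ vanishes on it. An example is $\operatorname{gr}\alpha=\{(u,\alpha u):u\in\mathcal K\}$.

Let $\mathcal I$ be the set of isotropic subspaces of $\mathbb C^{2d}$. Identifying subspaces with orthogonal projections makes it the real algebraic set $\{P:P=P^*=P^2,\ PJP=0\}$.

**Theorem 1 (multiplicity formula).** *In the finite rank case, for each singular measure $\nu$ there is a Borel map $L:\mathbb R\to\mathcal I$ such that, for every $\alpha\in\mathbf H(d)$,*
$$m_\alpha^\nu(x)=\dim\big(L(x)\cap\operatorname{gr}\alpha\big)\qquad\text{for $\nu$-a.e. }x.$$

The null set may depend on $\alpha$, but $L$ does not. For $\mathcal Y\subset\mathcal I$ put
$$Z_k(\mathcal Y)=\{\alpha\in\mathbf H(d):\dim(L\cap\operatorname{gr}\alpha)\ge k\text{ for all }L\in\mathcal Y\}.$$

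**Theorem 2 (classification of exceptional sets).**

(i) *In the finite rank case, for each singular $\nu$ there is a countable family of nonempty irreducible real algebraic sets $\mathcal Y_j\subset\mathcal I$ such that*
$$E_k(\nu)=\bigcup_j Z_k(\mathcal Y_j),\qquad k=1,\dots,d.\tag{1}$$

(ii) *Conversely, for every such family, (1) holds for some bounded $A$, some injective $B:\mathbb C^d\to\mathcal H$ with cyclic range, and some singular continuous $\nu$.*

**Corollary 3.** *Let $\nu$ be singular. In the finite rank case:*

(a) *$E_k(\nu)$ is a countable union of real algebraic sets defined by equations of degree at most $d-k+1$. In particular, it is $F_\sigma$.*

(b) *$E_1(\nu)$ lies in a countable union of real algebraic hypersurfaces of degree at most $d$.*

(c) *For any real analytic curve $\alpha(t)$ defined on an open interval, $\{t:\alpha(t)\in E_k(\nu)\}$ is either countable or the whole interval.*

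No positivity is assumed in (c). Section 6 shows that the second alternative occurs, and that the dichotomy fails in the trace class.

The next theorem holds in the full Hilbert–Schmidt setting, and its second part involves no fixed measure. A *Lipschitz graph of codimension $c$* in a real Banach space $\mathcal P$ is a set $\{p+\phi(p):p\in\mathcal P_0\}$, where $\mathcal P=\mathcal P_0\oplus F$, the subspace $\mathcal P_0$ is closed, $\dim F=c$, and $\phi:\mathcal P_0\to F$ is Lipschitz. For $c=1$ we call it a Lipschitz hypersurface.

For $a=(a_1,\dots,a_k)\in\mathcal K^k$ and $\gamma\in\mathbf H(\mathcal K)$, define $G_a(\gamma)\in\mathbf H(k)$ by $G_a(\gamma)_{ij}=\langle\gamma a_j,a_i\rangle$. For a closed real subspace $\mathcal P\subset\mathbf H(\mathcal K)$ and an integer $1\le k\le\dim\mathcal K$, put
$$c_k(\mathcal P)=\min\{\dim_{\mathbb R}G_a(\mathcal P):a_1,\dots,a_k\text{ linearly independent}\}.$$

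**Theorem 4 (rectifiability and non-crossing).**

(i) *For singular $\nu$, the set $E_k(\nu)\cap\mathcal P$ is covered by countably many Lipschitz graphs of codimension $c_k(\mathcal P)$ in $\mathcal P$.*

(ii) *The set $D_k\cap\mathcal P$ is covered by countably many Lipschitz graphs of codimension $c_k(\mathcal P)-1$ in $\mathcal P$.*

*Moreover, $c_k(\mathbf H(\mathcal K))=k^2$. For any fixed orthonormal basis, $c_k(\mathcal P)\ge k(k+1)/2$ if $\mathcal P$ contains the real symmetric operators, and $c_k(\mathcal P)\ge k$ if it contains the real diagonal operators.*

**Corollary 5.**

(a) *In finite rank, $E_k(\nu)$ (for singular $\nu$) and $D_k$ have $\sigma$-finite Hausdorff measure in dimensions $d^2-k^2$ and $d^2-k^2+1$, respectively. Both dimensions are sharp. In particular, for $d\ge2$ the singular spectrum of $A_\alpha$ is simple outside a set of dimension at most $d^2-3$.*

(b) *Let $K_1,\dots,K_n$ be self-adjoint trace class operators whose ranges are jointly cyclic for $A$. Suppose $\{\tau:\sum\tau_jK_j\ge0\}$ spans $\mathbb R^n$. Then, for each singular $\nu$, the exceptional set of $A+\sum t_jK_j$ is covered by countably many Lipschitz hypersurfaces in $\mathbb R^n$.*

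(c) *For two families $A_\alpha$ and $\tilde A_\beta$ as in §1.1, the pairs $(\alpha,\beta)$ whose singular spectral measures are not mutually singular are covered by countably many Lipschitz hypersurfaces.*

Part (b) strengthens [LST, Theorem 1.6].

**Sources of the methods.** Lemma 7 is a version of the vector mutual singularity of [LT, LST], which is obtained there using an $A_2$ condition. The use of separability in Section 5 also follows [LT]. I use three further classical devices: minimal varieties of positive measure, as in Furstenberg's work on random matrix products; the Loewner–Pick construction from boundary interpolation; and Schur multipliers, as in the double operator integrals of Birman and Solomyak.

## 2. Solutions and Green's identity

Let $\rho$ be a compactly supported measure on $\mathbb R$, and let $N$ be multiplication by $x$ in $L^2(\rho)$. A *$\rho$-solution with data* $w=(u,v)\in L^2(\rho;\mathcal K\oplus\mathcal K)$ is a bounded operator $X:L^2(\rho)\to\mathcal H_+$ such that
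$$B^*Xf=\int fu\,d\rho,\qquad AXf+B\int fv\,d\rho=XNf\qquad(f\in L^2(\rho)).\tag{2}$$
This notion does not involve $\alpha$.

An *$\alpha$-intertwiner* is a bounded operator $X:L^2(\rho)\to\mathcal H$ with range in $\operatorname{dom}A_\alpha$ and $A_\alpha X=XN$. By the spectral theorem, these are exactly the maps $Xf=f\psi$, where $\psi$ is a bounded measurable section of $\int^\oplus\mathcal H_\alpha(x)\,d\rho(x)$. Below, $\|X\|$ and $X^*$ refer to $X$ as an operator into $\mathcal H$.

**Lemma 6.**

(a) *The data of $\rho$-solutions form a linear space that is invariant under multiplication by $L^\infty(\rho)$.*

(b) *A solution with zero data is zero.*

(c) *The $\alpha$-intertwiners are exactly the solutions having data of the form $(u,\alpha u)$.*

(d) *If $X$ is a $\rho$-solution with data $w$ and $X'$ is a $\rho'$-solution with data $w'$, then*
$$\langle XNf,X'g\rangle-\langle Xf,X'N'g\rangle=\omega\Big(\int fw\,d\rho,\int gw'\,d\rho'\Big).\tag{3}$$

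*Proof.* (a) The equations (2) are linear. For $\varphi\in L^\infty(\rho)$, the operator $X\varphi(N)$ is a solution with data $\varphi w$.

(b) We have $B^*X=0$ and $AX=XN$. Hence $B^*(A-z)^{-1}X=B^*X(N-z)^{-1}=0$ for all $z\notin\mathbb R$. Cyclicity gives $X=0$.

(c) An intertwiner satisfies $X=(A+B\alpha B^*-i)^{-1}X(N-i)$, so it is bounded into $\mathcal H_+$. Then $B^*X$ is Hilbert–Schmidt, and so has a kernel $u\in L^2(\rho;\mathcal K)$. Now (2) holds with $v=\alpha u$. Conversely, (2) with $v=\alpha u$ gives $(A+B\alpha B^*)Xf=XNf\in\mathcal H$.

(d) Substitute (2) into the left side. The terms containing $A$ cancel. ∎

Write $I_r=[x-r,x+r]$. Call $x\in\operatorname{supp}\rho$ a *Lebesgue point* of $(\rho,w)$ if $\rho(I_r)^{-1}\int_{I_r}w\,d\rho\to w(x)$ as $r\to0$. We use two standard differentiation facts [Ma, Chapter 2]:

* $\rho$-a.e. point is a Lebesgue point. For vector-valued $w$, apply the scalar theorem to $\|w-e\|$ with $e$ in a countable dense set.
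* If $\rho$ is singular, then $\rho(I_r)/r\to\infty$ for $\rho$-a.e. $x$.

**Lemma 7.** *In the situation of Lemma 6(d), let $x$ be a Lebesgue point of both $(\rho,w)$ and $(\rho',w')$. If $\rho(I_r)\rho'(I_r)/r^2\to\infty$, then $\omega(w(x),w'(x))=0$.*

*Proof.* Take $f=g=\mathbf 1_{I_r}$ in (3). The left side is unchanged when $N,N'$ are replaced by $N-x,N'-x$. Its modulus is therefore at most
$$2r\|X\|\|X'\|\big(\rho(I_r)\rho'(I_r)\big)^{1/2}.$$
Divide by $\rho(I_r)\rho'(I_r)$ and let $r\to0$. ∎

**Lemma 8.** *Let $X_jf=f\psi_j$, $1\le j\le k$, be $\alpha$-intertwiners on $L^2(\rho)$ with data $(u_j,\alpha u_j)$. For $\rho$-a.e. $x$, the vectors $\psi_j(x)$ are linearly independent if and only if the vectors $u_j(x)$ are.*

*Proof.* For $\varphi_j\in L^\infty(\rho)$, equation (2) and Lemma 6(b) give
$$\sum\varphi_j\psi_j=0\text{ a.e.}\iff\sum X_j\varphi_j(N)=0\iff\sum\varphi_ju_j=0\text{ a.e.}$$
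On the set where one of the two families is dependent, choose $(\varphi_j(x))_j$ measurably as a unit vector of coefficients of a linear relation. Set it equal to zero elsewhere. The other family then satisfies the same relation a.e. ∎

## 3. Proof of Theorem 1

The assertion is local in $x$. By treating the intervals $[n,n+1)$ separately, we may assume that $\nu$ has compact support.

Let $\mathcal M\subset L^2(\nu;\mathbb C^{2d})$ be the space of data of all $\nu$-solutions. It need not be closed. Choose a sequence $w_n\in\mathcal M$ that is dense in $\mathcal M$, fix Borel representatives, and set
$$L(x)=\operatorname{span}\{w_n(x):n\ge1\}.\tag{4}$$
The Gram–Schmidt process shows that $L$ is Borel. Since $\nu$ is singular, Lemma 7 gives $\omega(w_n(x),w_m(x))=0$ for all $n,m$, for a.e. $x$. Redefine $L$ as $\{0\}$ on the exceptional null set. Then $L$ takes values in $\mathcal I$.

The field $L$ has two properties.

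**(P1)** *Every $w\in\mathcal M$ satisfies $w(x)\in L(x)$ a.e.*

Indeed, some sequence drawn from the $w_n$ converges to $w$ a.e.

**(P2)** *If $s_1,\dots,s_k$ are measurable sections of $L$ over a set $S$ of positive measure, then there is $S'\subset S$ of positive measure with $\mathbf 1_{S'}s_j\in\mathcal M$ for all $j$.*

Since $L(x)$ is finite-dimensional, one fixed finite subfamily of the $w_n(x)$ is a basis of $L(x)$ on a subset of $S$ of positive measure. The coordinates of the $s_j$ in this basis are measurable, so they are bounded on a smaller set $S'$ of positive measure. Now apply Lemma 6(a).

Fix $\alpha$ and put $l(x)=\dim(L(x)\cap\operatorname{gr}\alpha)$.

On the set $\{m_\alpha^\nu\ge k\}$ choose orthonormal measurable sections $\psi_1,\dots,\psi_k$, and extend them by zero. By (P1), the data $(u_j,\alpha u_j)$ of the corresponding intertwiners lie in $L(x)\cap\operatorname{gr}\alpha$ a.e. By Lemma 8, they are independent a.e. on this set. Hence $l\ge m_\alpha^\nu$ a.e.

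Suppose that $l\ge k>m_\alpha^\nu$ on a set $S$ of positive measure. Choose $k$ pointwise independent measurable sections of $L(x)\cap\operatorname{gr}\alpha$ over $S$. By (P2) and Lemma 6(c), their restrictions to some $S'$ of positive measure are data of $\alpha$-intertwiners. Lemma 8 gives $m_\alpha^\nu\ge k$ a.e. on $S'$, a contradiction. ∎

## 4. The classification

### 4.1. Proof of Theorem 2(i)

Let $P_L$ be the orthogonal projection onto $L\in\mathcal I$. Then $\dim(L\cap\operatorname{gr}\alpha)$ is the dimension of the kernel of the $2d\times d$ matrix
$$(I-P_L)\begin{pmatrix}I\\ \alpha\end{pmatrix}.\tag{5}$$
It is at least $k$ exactly when all minors of order $d-k+1$ vanish. Thus
$$\Sigma_k(\alpha)=\{L\in\mathcal I:\dim(L\cap\operatorname{gr}\alpha)\ge k\}$$
is a real algebraic set. Let $\sigma$ be the image of $\nu$ under the map of Theorem 1. That theorem gives
$$\alpha\in E_k(\nu)\iff\sigma(\Sigma_k(\alpha))>0.\tag{6}$$

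Consider the algebraic subsets of $\mathcal I$ that have positive $\sigma$-measure. Let $\{\mathcal Y_j\}$ be those that are minimal under inclusion.

Minimality implies that each $\mathcal Y_j$ is irreducible, and that two distinct ones intersect in a null set. Since $\sigma$ is finite, the family is countable. Descending chains of algebraic sets terminate, so every algebraic set of positive measure contains some $\mathcal Y_j$.

Therefore the conditions in (6) hold exactly when $\mathcal Y_j\subset\Sigma_k(\alpha)$ for some $j$. This is (1). ∎

### 4.2. Proof of Corollary 3

The set $Z_k(\mathcal Y_j)$ is defined by the real and imaginary parts of the minors of (5) of order $d-k+1$, with $L\in\mathcal Y_j$. This proves (a).

For (b), pick $L\in\mathcal Y_j$. Since $\omega((u,iu),(u,iu))=2i\|u\|^2$, the matrix (5) is injective at the non-Hermitian point $\alpha=iI$. So one of its $d\times d$ minors is a nonzero holomorphic polynomial in $\alpha\in\mathbb C^{d\times d}$. As $\mathbb C^{d\times d}=\mathbf H(d)+i\mathbf H(d)$, this polynomial does not vanish identically on $\mathbf H(d)$. It has degree at most $d$ and vanishes on $Z_1(\mathcal Y_j)$. Take its real or imaginary part.

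For (c), the preimage of an algebraic set under a real analytic curve is either discrete or the whole interval. ∎

### 4.3. Realizing a prescribed field

**Proposition 9.** *Let $\Delta_0,\Delta_1,\dots$ be countably many pairwise disjoint nondegenerate compact intervals in $[0,1]$, with union $\Delta$. Let $\ell:\Delta\to\mathcal I$ be Lipschitz on each $\Delta_j$ and equal to $\{0\}$ on $\Delta_0$. Let $\nu$ be a singular continuous measure carried by $\Delta$. Then there are a bounded self-adjoint $A$ and an injective $B:\mathbb C^d\to\mathcal H$ with cyclic range for which the field (4) equals $\ell$ $\nu$-a.e.*

*Proof.* Let $\lambda$ be Lebesgue measure on $\Delta$. Let $P(x)$ be the orthogonal projection onto $\ell(x)$, and let $Q(x)=I-JP(x)J^*$ be the orthogonal projection onto $(J\ell(x))^\perp$. At each point,
$$PJP=QJP=PJQ=0.\tag{7}$$

Put $\mathcal G=L^2(\nu;\mathbb C^{2d})\oplus L^2(\lambda;\mathbb C^{2d})$, and let $N$ be multiplication by $x$ in $\mathcal G$. The first summand will force $L\supset\ell$, and the second will force $L\subset\ell$. Define uniformly bounded operators $\Phi_j:\mathcal G\to\mathbb C^{2d}$ by
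$$\Phi_j(f,g)=\int_{\Delta_j}Pf\,d\nu+\int_{\Delta_j}Qg\,d\lambda.$$

*Step 1: a commutator equation.* We claim that there are bounded operators $R_{ij}$ on $\mathcal G$ with
$$R_{ij}N-NR_{ij}=\Phi_i^*J\Phi_j.$$
Define the four blocks of $R_{ij}$ by the kernels
$$\mathbf 1_{\Delta_i}(y)\,\frac{\Pi(y)J\,\Pi'(x)}{x-y}\,\mathbf 1_{\Delta_j}(x).$$
Here $x$ is the integration variable, and $\Pi,\Pi'$ are $P$ on the $\nu$-summand and $Q$ on the $\lambda$-summand. There are three cases.

* If $i\ne j$, the kernel is bounded because the intervals are at positive distance.
* If $i=j$ and at least one of $\Pi,\Pi'$ is $P$, the numerator is Lipschitz and vanishes on the diagonal by (7). The kernel is again bounded.
* The remaining block acts in $L^2(\lambda;\mathbb C^{2d})$ and is taken as a principal value. It is bounded because the Hilbert transform is.

In each case the commutator identity is immediate. This proves the claim.

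Set
$$b_j=2^{-j-2}\Big(1+\max_{p,q\le j}\|R_{pq}\|\Big)^{-1},\qquad \Phi=\sum_j b_j\Phi_j,\qquad R=\sum_{i,j}b_ib_jR_{ij}.$$
The sums converge in norm, $\|R\|\le1/4$, and $RN-NR=\Phi^*J\Phi$. Since $J^*=-J$, the operator $R^*$ satisfies the same equation.

Write $\Phi h=(Uh,Vh)$ with $U,V:\mathcal G\to\mathbb C^d$. The operator $T=I+(R+R^*)/2$ is positive and invertible, and
$$TN-NT=U^*V-V^*U.\tag{8}$$

*Step 2: the operators.* Define
$$Y=T^{1/2},\qquad B=Y^{-1}U^*,\qquad A=Y^{-1}(TN-U^*V)Y^{-1}.$$
By (8), $A$ is bounded and self-adjoint. Direct substitution gives
$$B^*Y=U,\qquad AY+BV=YN.\tag{9}$$
Since $Q=I$ on $\Delta_0$, the map $\Phi$ is onto. Hence $U$ is onto and $B$ is injective.

Let $\mathcal H\subset\mathcal G$ be the smallest reducing subspace of $A$ containing $\operatorname{Ran}B$. Restrict $A$ to $\mathcal H$, and compose $Y$ with the orthogonal projection onto $\mathcal H$. Then (9) still holds, and $B$ has cyclic range.

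*Step 3: identifying the field.* Let $b(x)=b_j$ on $\Delta_j$, and let $e$ run through a basis of $\mathbb C^{2d}$. By (9), the map $f\mapsto Y(fe,0)$ is a $\nu$-solution with data $bPe$. So (P1) gives $\ell(x)\subset L(x)$ $\nu$-a.e.

Similarly, $g\mapsto Y(0,ge)$ is a $\lambda$-solution with data $bQe$. Every interior point $x$ of an interval $\Delta_j$ is a Lebesgue point of $(\lambda,bQe)$, and there $\lambda(I_r)=2r$ for small $r$. These points carry $\nu$, and $\nu(I_r)/r\to\infty$ $\nu$-a.e. Lemma 7 therefore gives
$$\omega(w_n(x),Q(x)e)=0\qquad\text{for all $n$ and $e$, for $\nu$-a.e. }x.$$
This says that $Q(x)Jw_n(x)=0$, that is, $w_n(x)\in\ell(x)$. Hence $L(x)\subset\ell(x)$ $\nu$-a.e. ∎

### 4.4. Proof of Theorem 2(ii)

We use the following standard facts [BCR, §§2.8–2.9]. A real algebraic set of dimension $n$ contains an $n$-dimensional real analytic submanifold. A proper algebraic subset of an irreducible algebraic set has smaller dimension. Projections and Zariski closures do not increase the dimension of a semialgebraic set.

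**Lemma 10.** *For every nonempty irreducible real algebraic set $\mathcal Y$, there is a map $\ell:[0,1]\to\mathcal Y$, real analytic near $[0,1]$, under which every proper algebraic subset of $\mathcal Y$ has finite preimage.*

*Proof.* Let $n=\dim\mathcal Y$. If $n=0$, then $\mathcal Y$ is a point and there is nothing to prove. Otherwise, some coordinate projection $\pi$ maps an analytic submanifold of $\mathcal Y$ onto an open set $O\subset\mathbb R^n$ by an analytic diffeomorphism.

Choose rationally independent real numbers $\theta_1,\dots,\theta_n$ and a point $p\in O$. For small $\delta>0$, the curve
$$p+\delta(e^{\theta_1t},\dots,e^{\theta_nt}),\qquad 0\le t\le1,$$
lies in $O$. Let $\ell$ be its lift to the submanifold. No nonzero polynomial vanishes on this curve, because exponentials with distinct exponents are linearly independent.

If $\mathcal Y'\subsetneq\mathcal Y$ is algebraic, then $\dim\pi(\mathcal Y')<n$, so a nonzero polynomial $q$ vanishes on $\pi(\mathcal Y')$. The analytic function $q\circ\pi\circ\ell$ is not identically zero. It therefore has finitely many zeros in $[0,1]$. ∎

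Given $\mathcal Y_1,\mathcal Y_2,\dots$, choose intervals $\Delta_0,\Delta_1,\dots$ as in Proposition 9. Let $\nu$ be a sum of Cantor measures, with summable positive masses, one on each interval. Put $\ell=\{0\}$ on $\Delta_0$. On $\Delta_j$, $j\ge1$, let $\ell$ be an affine reparametrization of the arc that Lemma 10 provides for $\mathcal Y_j$. Take $A$ and $B$ from Proposition 9.

For $j\ge1$, the set $\{x\in\Delta_j:\ell(x)\in\Sigma_k(\alpha)\}$ is all of $\Delta_j$ if $\alpha\in Z_k(\mathcal Y_j)$. Otherwise it is finite, hence $\nu$-null. For $j=0$ it is empty. Now (6) gives (1). ∎

## 5. The non-crossing rule

We return to a general $\mathcal K$. A *$k$-frame* for $\alpha$ consists of a nonzero compactly supported singular measure $\rho$ and isometric $\alpha$-intertwiners $X_1,\dots,X_k$ on $L^2(\rho)$ with mutually orthogonal ranges. Denote their data by $(u_j,\alpha u_j)$.

By Lemma 8, the vectors $u_1(x),\dots,u_k(x)$ are independent a.e. The vectors
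$$h_j=\rho(\mathbb R)^{-1/2}X_j\mathbf 1$$
are orthonormal in $\mathcal H$.

Restricting $\rho$ to a set of positive measure gives a frame with the restricted data. Every $\alpha\in E_k(\nu)$, with $\nu$ singular, has a $k$-frame with $\rho=\nu|_S$ for some $S$: choose $k$ orthonormal sections over a bounded set of positive measure on which $m_\alpha^\nu\ge k$.

For $a\in\mathcal K^k$ and $0<\varepsilon\le1$, call a frame *$(a,\varepsilon)$-flat* if $\|u_j(x)-a_j\|\le\varepsilon$ a.e. for all $j$. Put $M=M_a=1+\max_j\|a_j\|$. The next lemma is a substitute for first order perturbation theory of a multiple eigenvalue.

**Lemma 11.** *Let $\alpha$ and $\alpha'$ have $(a,\varepsilon)$-flat frames, with primes marking the objects of the second frame. Put $\gamma=\alpha-\alpha'$ and $\kappa=G_a(\gamma)$.*

(a) *If $\rho$ and $\rho'$ are not mutually singular, then $|\kappa_{ij}|\le2M\varepsilon\|\gamma\|$ for all $i,j$.*

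(b) *If $\|h_j-h_j'\|\le\varepsilon$ for all $j$, then $|\kappa_{ij}-\kappa_{11}\delta_{ij}|\le6M^2\varepsilon\|\gamma\|$ for all $i,j$.*

*Proof.* Put
$$t_{ij}(y,x)=\langle\gamma u_j(x),u_i'(y)\rangle=\omega\big((u_j(x),\alpha u_j(x)),(u_i'(y),\alpha'u_i'(y))\big).$$
Then
$$t_{ij}(y,x)-\kappa_{ij}=\langle\gamma(u_j(x)-a_j),u_i'(y)\rangle+\langle\gamma a_j,u_i'(y)-a_i\rangle.\tag{10}$$

(a) For each frame, consider the Lebesgue points of its data at which the flatness bounds hold and the measure has infinite density. These points carry the measure of the frame. Since $\rho\not\perp\rho'$, the two sets have a common point $x$. Lemma 7 gives $t_{ij}(x,x)=0$, and (10) gives the bound.

(b) If $\rho\not\perp\rho'$, the claim follows from (a). So assume $\rho\perp\rho'$.

For a bounded operator $T:L^2(\rho)\to L^2(\rho')$, write $\partial T=TN-N'T$. If $\partial T=0$, then $T$ intertwines the spectral projections of $N$ and $N'$, and so $T=0$. Thus $\partial$ is injective.

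For $p\in L^\infty(\rho;\mathcal K)$, let $V_p:L^2(\rho)\to L^2(\rho)\otimes\mathcal K$ be the map $f\mapsto fp$. Define $V_q$ in the same way for $q\in L^\infty(\rho';\mathcal K)$, and set
$$\mathcal S_{p,q}(T)=V_q^*(T\otimes I)V_p.$$
The following properties are immediate from the definition.

* $\|\mathcal S_{p,q}(T)\|\le\|p\|_\infty\|q\|_\infty\|T\|$.
* $\mathcal S_{p,q}$ commutes with $\partial$.
* If $T$ has a bounded kernel $t(y,x)$, then $\mathcal S_{p,q}(T)$ has kernel $\langle p(x),q(y)\rangle\,t(y,x)$.
* If $p$ and $q$ are constant, then $\mathcal S_{p,q}(T)=\langle p,q\rangle T$.

Put $\mathcal S_{ij}=\mathcal S_{\gamma u_j,u_i'}$. Splitting it as in (10), we get
$$\|\mathcal S_{ij}(T)-\kappa_{ij}T\|\le2M\varepsilon\|\gamma\|\,\|T\|.\tag{11}$$

Now consider the contractions $T_{ij}=(X_i')^*X_j$. By (3), $\partial T_{ij}$ has kernel $t_{ij}$. Hence $\partial\mathcal S_{ij}(T_{11})$ and $\partial\mathcal S_{11}(T_{ij})$ both have kernel $t_{ij}t_{11}$. Since $\partial$ is injective,
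$$\mathcal S_{ij}(T_{11})=\mathcal S_{11}(T_{ij}).$$
With (11), this gives $\|\kappa_{ij}T_{11}-\kappa_{11}T_{ij}\|\le4M\varepsilon\|\gamma\|$. Testing on the normalized constant functions, we obtain
$$\big|\kappa_{ij}\langle h_1,h_1'\rangle-\kappa_{11}\langle h_j,h_i'\rangle\big|\le4M\varepsilon\|\gamma\|.$$

Finally, $|\langle h_j,h_i'\rangle-\delta_{ij}|\le\varepsilon$, and every entry of $\kappa$ has modulus at most $M^2\|\gamma\|$. Therefore
$$|\kappa_{ij}-\kappa_{11}\delta_{ij}|\le(4M+2M^2)\varepsilon\|\gamma\|\le6M^2\varepsilon\|\gamma\|.\qquad∎$$

### Proof of Theorem 4

Let $\mathcal U\subset\mathcal K^k$ be the set of linearly independent $k$-tuples. For $a\in\mathcal U$, define $c$ and $\Lambda_a:\mathcal P\to\mathbf H(k)$ as follows.

* In case (i), $c=c_k(\mathcal P)$ and $\Lambda_a(\gamma)=G_a(\gamma)$.
* In case (ii), $c=c_k(\mathcal P)-1$ and $\Lambda_a(\gamma)=G_a(\gamma)-G_a(\gamma)_{11}I$.

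In both cases $\Lambda_a$ has rank at least $c$. Compose it with a linear map to obtain a surjection $\mathcal P\to\mathbb R^c$, and then with a right inverse of that surjection. This produces a bounded projection $\pi_a$ of rank $c$ on $\mathcal P$ satisfying
$$\|\pi_a\gamma\|\le C_a\max_{i,j}|\Lambda_a(\gamma)_{ij}|.$$
Choose $\varepsilon_a\in(0,1]$ with $6M_a^2C_a\varepsilon_a\le1/2$.

Since $\mathcal U$ is a separable metric space, it is covered by countably many of the balls $\{a':\max_j\|a_j'-a_j\|<\varepsilon_a\}$. Each $\alpha$ in the set to be covered has a $k$-frame. After restricting the measure, this frame is $(a,\varepsilon_a)$-flat for one of these countably many centres $a$. Fix such a frame and centre for each $\alpha$, with $\rho=\nu|_S$ in case (i).

Sort the parameters $\alpha$ according to the centre, and divide each class into countably many subclasses as follows.

* In case (i), use separability of $L^2(\nu)$ to arrange that the unit vectors $\nu(S)^{-1/2}\mathbf 1_S$ of one subclass are within distance $1$ of each other. No two of them are then orthogonal, so $\nu(S\cap S')>0$ and Lemma 11(a) applies.
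* In case (ii), use separability of $\mathcal H^k$ to arrange that $\|h_j-h_j'\|\le\varepsilon_a$ within one subclass. Then Lemma 11(b) applies.

In either case, any $\alpha,\alpha'$ in one subclass satisfy $\|\pi_a(\alpha-\alpha')\|\le\frac12\|\alpha-\alpha'\|$. Hence
$$\|\pi_a(\alpha-\alpha')\|\le\|(I-\pi_a)(\alpha-\alpha')\|.$$
So the subclass is the graph of a Lipschitz map from a subset of $\ker\pi_a$ to $\operatorname{Ran}\pi_a$. Extend each of its $c$ real coordinates to a Lipschitz function on $\ker\pi_a$ by McShane's theorem. This proves (i) and (ii).

To estimate $c_k$, fix an orthonormal basis of $\mathcal K$ and let $a\in\mathcal U$. Some $k$ coordinates of $a_1,\dots,a_k$ form an invertible $k\times k$ matrix $C$. For $\gamma$ supported on the corresponding $k\times k$ block, $G_a(\gamma)=C^*\gamma C$, which is injective in $\gamma$. The Hermitian, real symmetric and real diagonal blocks have dimensions $k^2$, $k(k+1)/2$ and $k$. This gives the three lower bounds, and $c_k\le\dim\mathbf H(k)=k^2$ always. ∎

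### Proof of Corollary 5

(a) Apply Theorem 4 with $\mathcal P=\mathbf H(d)$. For sharpness, take $\mathcal H=\mathbb C^d$, $A=0$, $B=I$ and $\nu=\delta_0$. Then $E_k(\nu)$ is the set of Hermitian matrices of corank at least $k$, which has dimension $d^2-k^2$. The set $D_k=E_k(\nu)+\mathbb RI$ has dimension $d^2-k^2+1$.

(b) After a linear change of the parameters, all $K_j$ are nonnegative. Take
$$\mathcal K=\mathcal H^n,\qquad B=(K_1^{1/2},\dots,K_n^{1/2}),\qquad \mathcal P=\{t_1I\oplus\dots\oplus t_nI:t\in\mathbb R^n\}.$$
Then $B$ is Hilbert–Schmidt with cyclic range. Since $I\in\mathcal P$, we have $c_1(\mathcal P)=1$. Apply Theorem 4(i).

(c) If the singular spectral measures are not mutually singular, then $A_\alpha\oplus\tilde A_\beta$ has singular multiplicity at least $2$. Apply Theorem 4(ii) to the direct sum, with $\mathcal P=\mathbf H(\mathcal K)\oplus\mathbf H(\tilde{\mathcal K})$. This space contains the real diagonal operators in a basis adapted to the sum, so $c_2(\mathcal P)\ge2$. A Lipschitz graph of positive codimension lies in a Lipschitz hypersurface. ∎

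## 6. Examples

**1. The exceptional set can be exactly a circle.** Apply Proposition 9 with $d=2$, $\Delta_0=[0,1/4]$, $\Delta_1=[1/2,1]$, a Cantor measure $\nu$ on $\Delta_1$, and $\ell(x)=\operatorname{gr}\operatorname{diag}(x,1/x)$ on $\Delta_1$. By Theorem 1, $\alpha\in E_1(\nu)$ exactly when
$$\det\big(\alpha-\operatorname{diag}(x,1/x)\big)=\det\alpha+1-\alpha_{22}x-\alpha_{11}/x$$
vanishes on a set of positive $\nu$-measure, that is, identically. Hence
$$E_1(\nu)=\left\{\begin{pmatrix}0&\zeta\\ \bar\zeta&0\end{pmatrix}:|\zeta|=1\right\}.$$

This cannot happen for a pure point measure $\nu$. Indeed, if $A_\alpha h=xh$ and $d\ge2$, there is a Hermitian $\gamma\ne0$ with $\gamma B^*h=0$. The whole line $\alpha+\mathbb R\gamma$ then keeps the eigenvalue $x$.

**2. A whole line can be exceptional.** The matrix
$$A+tK=\begin{pmatrix}0&1&t\\1&0&0\\t&0&0\end{pmatrix}$$
annihilates $(0,t,-1)$ for every $t$, although $\operatorname{Ran}K$ is cyclic for $A$. So the one-parameter theorems of [LST] fail without positivity. In finite rank, Corollary 3(c) replaces them.

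**3. Finite rank is essential for the algebraic structure.** Let $S$ be the unilateral shift on $\ell^2$, and let $C=\operatorname{diag}(2^{-n})$. On $\ell^2\oplus\ell^2$ put
$$A+tK=\begin{pmatrix}0&(S-t)C\\ C(S^*-t)&0\end{pmatrix},\qquad t\in\mathbb R.$$
Here $K$ is self-adjoint and trace class, with dense range. The operator $(S-t)C$ is always injective, while $S^*-t$ has a kernel exactly when $|t|<1$. For $\nu=\delta_0$, the exceptional set is therefore $(-1,1)$. It is neither countable nor all of $\mathbb R$, so it is not a countable union of algebraic sets.
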